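# A short proof of Mykytyuk's classification of invariant hyperkähler structures on cotangent bundles of Hermitian symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G/K$ be an irreducible Hermitian symmetric space of compact type. Mykytyuk classified the $G$-invariant Kähler structures on invariant domains of $T^*(G/K)$ whose Kähler form is the canonical symplectic form and which anticommute with the natural complex structure. We give a short proof that does not use the classification of symmetric spaces. Existence comes from one explicit closed 2-form, and uniqueness from the moment map of that form. We also correct the domain of one family and determine exactly when a Kähler potential exists.

## 1. The theorem

### Notation

Let $G$ be compact and connected, with simple Lie algebra $\mathfrak g=\mathfrak k\oplus\mathfrak m$ and invariant inner product $\langle\,,\rangle$. Let $M=G/K$ be Hermitian symmetric. Then $K$ is connected, and the complex structure is $I=\operatorname{ad}Z|_{\mathfrak m}$ with $Z$ central in $\mathfrak k$. We have $[I\xi,I\eta]=[\xi,\eta]$. We call a real endomorphism of $\mathfrak m$ *linear* if it commutes with $I$, and *antilinear* if it anticommutes with $I$. For $w\in\mathfrak m$ put
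$$N_w=-\operatorname{ad}_w^2|_{\mathfrak m},\qquad L_w=N_w+N_{Iw}.$$
Note that $N_{Iw}=IN_wI^{-1}$.

Identify $T^*M=TM=G\times_K\mathfrak m$. An invariant domain has the form $D=G\times_KW$, where $W\subset\mathfrak m$ is open, connected and $K$-invariant. Tangent vectors to $D$ are pairs $(\xi,u)\in\mathfrak m\oplus\mathfrak m$. In the left trivialization, the projection $G\times W\to D$ has differential
$$(\xi+\zeta,u)\mapsto(\xi,\,u+[\zeta,w]),\qquad \zeta\in\mathfrak k. \tag{1}$$
The canonical forms $\theta$ and $\Omega=d\theta$ and the natural complex structure $J^-$ are
$$\theta(\xi,u)=\langle w,\xi\rangle,\quad \Omega((\xi,u),(\eta,v))=\langle u,\eta\rangle-\langle v,\xi\rangle,\quad J^-(\xi,u)=(I\xi,-Iu).$$

Consider an invariant almost complex structure $J$ such that $\Omega(J\cdot,\cdot)$ is a Riemannian metric. The usual Siegel parametrization writes its $(0,1)$-space uniquely as $\{(\xi,iP_w\xi):\xi\in\mathfrak m^{\mathbb C}\}$. Here $P=R+iS$ is smooth and $K$-equivariant, $R$ and $S$ are real symmetric, and $R>0$. Every such $P$ occurs, and we write $J=J(P)$.

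Strongly orthogonal roots [He, Ch. VIII, §7] give an orthogonal basis $X_1,\dots,X_r$ of a maximal abelian subspace $\mathfrak a\subset\mathfrak m$ with the following property. The triples $X_j$, $IX_j$, $T_j=[X_j,IX_j]$ span commuting copies of $\mathfrak{su}(2)$, with $[T_j,X_j]=IX_j$. Write points of $\mathfrak a$ as $\sum x_jX_j$. Up to sign, the restricted roots are
$$x_j\ \ (\text{multiplicity one}),\qquad \tfrac12(x_j\pm x_k)\ \ (k<j), \tag{2}$$
together with either none (*type C*) or all (*type BC*) of the $\frac12x_j$. This is the theorem of Harish-Chandra and Moore [Mo]; a short proof is recalled in §2.

### Statement

Call $a=(a_0,a_1,a_2,\varepsilon)$ *admissible* if:

- in type C: $(a_0,a_1,a_2)\in\mathbb R^3$ and $\varepsilon=1$;
- in type BC: $a_1=a_2=0$, and either $a_0>0$, $\varepsilon=\pm1$, or $a_0=0$, $\varepsilon=-1$.

Put $c=a_1+a_2I$, $|c|^2=a_1^2+a_2^2$ and $b_0=\varepsilon\sqrt{|a_0|}$. In type BC, the map $a\mapsto b_0$ is a bijection onto $\mathbb R$. Throughout, terms containing $c$ are omitted when $c=0$. Define
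$$b(t)=\sqrt{a_0+t-|c|^2/t},\qquad
t_a=\begin{cases}\frac12\big(\sqrt{a_0^2+4|c|^2}-a_0\big),&c\ne0,\\ -a_0,&c=0,\ \varepsilon=1,\\ 0,&\varepsilon=-1,\end{cases}$$
$$W_a=\operatorname{Ad}(K)\Big\{\sum x_jX_j:\ x_j^2>t_a\text{ for all }j\Big\},\qquad D_a=G\times_KW_a .$$
The functions
$$\phi(t)=\frac{b(t)-b_0}{t},\qquad q(t)=\frac1{2t}\int\frac{dt}{b(t)}$$
are analytic on $(t_a,\infty)$, provided that for $t_a<0$ we take the primitive vanishing at $0$. On $W_a$ set $\hat\phi(w)=\phi(L_w)w$ and, if $c\neq0$, $\Upsilon(w)=L_w^{-1}w$. Finally set
$$B^a=b_0+I\operatorname{ad}_{[I\hat\phi(w),w]},\qquad P^a=(1+ic\,d\Upsilon)\big(1+|c|^2(d\Upsilon)^2\big)^{-1}B^a .$$

**Theorem.**

1. *For each admissible $a$, the pair $(J(P^a),\Omega)$ is an invariant Kähler structure on $D_a$ that anticommutes with $J^-$.*
2. *Let $(J(P),\Omega)$ be an invariant Kähler structure on an invariant domain $D$ that anticommutes with $J^-$ (equivalently, $IP=\overline PI$). Then there is a unique admissible $a$ such that $D\subset D_a$ and $P=P^a$.*
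3. *Let $Q=\langle q(L_w)w,w\rangle$. If $a_2=0$, then $\Omega=2i\bar\partial\partial Q$ for $J(P^a)$. If also $a_1=0$, then $\theta=2\operatorname{Im}\bar\partial Q$. If $a_2\ne0$, then $\Omega$ has no potential on any invariant domain.*

### Previous work and what is new

The metrics defined on all of $T^*M$ are those with $c=0$ and $a_0>0$, $\varepsilon=1$. They go back to Calabi [Ca] for $\mathbb{CP}^n$, and to Burns, Biquard and Dancer–Szőke for other spaces; see [DS] and the introduction of [My]. Biquard and Gauduchon [BG] found their explicit form and proved uniqueness given the metric on the zero section. Later Lie-theoretic treatments [Br, GI] concern these metrics and their noncompact duals.

The classification on arbitrary invariant domains, with the potentials, is Mykytyuk's [My, Theorem 4.12]. I know of no other proof of it. The main contribution here is a simpler proof:

| In [My] | Here |
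|---|---|
| A nonlinear integrability equation for $P$ and its verification (2.8, 3.6, 4.4, 4.10.1, 4.13, and part of 4.12) | A 2-form that is closed by construction (§4) |
| Analysis of the holomorphic matrix coefficients of $SR^{-1}$ (4.10) | The moment map supplies a primitive of $SR^{-1}$ (§5, Step 1) |
| The list of Hermitian symmetric spaces (4.2), a separate matrix computation for $Sp(n)/U(n)$ (4.11), and quadratic operator equations | One linear identity, (14), and one use of Schur's lemma |

Two points in the statement are also new. The first is the last sentence of part 3.

The second is a correction. For type BC and $\varepsilon=-1$, the arXiv version of [My] has $\mathfrak m\setminus\{0\}$ in place of $W_a$. The two sets agree for $r=1$. For $r\ge2$ the structure does not exist on all of $\mathfrak m\setminus\{0\}$: by (10) below, $B^a$ has the eigenvalue $\frac12\big(\sqrt{a_0+x_j^2}-\sqrt{a_0}\big)$, so the metric degenerates as soon as one $x_j$ tends to $0$. Part 2 shows that $D_a$ is the largest possible domain. In all other cases our domains are those of [My].

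Several tools are borrowed, though proved below. Lemma 1 is classical (cf. [GI, §2]). The eigenvalue formula behind Lemma 2 occurs in [DS] and [My]. Lemma 3 is a form of Hitchin's lemma [Hi, Lemma 6.8]. Writing a Kähler form as a pullback from $M$ plus an exact form follows [Ca, BG]. Moment maps, or $\mathfrak g$-valued functions on a Weyl chamber, are used for related problems in [GI, GGM].

## 2. Root spaces and equivariant maps

We use standard restricted root theory [He, Ch. VII]. For a root $\lambda$, let $\mathfrak m_\lambda\subset\mathfrak m$ and $\mathfrak k_\lambda\subset\mathfrak k$ be the subspaces on which $\operatorname{ad}_h^2=-\lambda(h)^2$ for all $h\in\mathfrak a$. Let $\mathfrak k_0$ be the centralizer of $\mathfrak a$ in $\mathfrak k$. Then
$$\mathfrak m=\mathfrak a\oplus\bigoplus_{\lambda>0}\mathfrak m_\lambda,\qquad \mathfrak k=\mathfrak k_0\oplus\bigoplus_{\lambda>0}\mathfrak k_\lambda,\qquad \mathfrak k_\lambda=[\mathfrak a,\mathfrak m_\lambda].$$

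*The classical proof of (2)* (cf. [AMRT, Ch. III]). The element $Z'=Z-\sum T_j$ commutes with the sum $\mathfrak s$ of our copies of $\mathfrak{su}(2)$. Split $\mathfrak g^{\mathbb C}$ into irreducible $\mathfrak s$-modules $\bigotimes_jS^{n_j}\mathbb C^2$ on which $Z'$ is scalar. On such a module $\operatorname{ad}Z$ has $1+\sum n_j$ distinct eigenvalues. They lie in $\{0,\pm i\}$, so $\sum n_j\le2$. As $\mathfrak a$ is a Cartan subalgebra of $\mathfrak s$, only the listed roots can occur.

If $n_j=2$, then $Z'$ acts as zero. The module's copy of $X_j$ then lies in the image $\mathfrak m^{\mathbb C}$ of $\operatorname{ad}Z$ and commutes with $\mathfrak a$, so it lies in $\mathfrak a^{\mathbb C}$. Thus the module lies in $\mathfrak s^{\mathbb C}$, and $x_j$ has multiplicity one. Irreducibility of the root system leaves only types C and BC. $\square$

Put $x_0=0$ and define
$$\mathfrak m_{jk}^\pm=\mathfrak m_{(x_j\pm x_k)/2}\quad(0\le k<j),\qquad \mathfrak m_{jj}^+=\mathbb RIX_j,\qquad\mathfrak m_{jj}^-=\mathbb RX_j .$$
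Then $\mathfrak m$ is the orthogonal sum of the blocks $V_{jk}=\mathfrak m_{jk}^++\mathfrak m_{jk}^-$. The blocks $V_{j0}$ occur only in type BC. Let $\tau$ be the symmetric operator equal to $\pm1$ on $\mathfrak m_{jk}^\pm$ for $k\ge1$, and to $0$ on $V_{j0}$. Let
$$s_l=\operatorname{Ad}\exp(2\pi T_l)=\operatorname{Ad}\exp(2\pi X_l);$$
both exponentials equal $-1$ in $SU(2)$. Thus $s_l$ belongs to $\operatorname{Ad}(K)$ and fixes $\mathfrak a$ pointwise.

**Lemma 1.**

(a) *The common fixed space of the $s_l$ is $\mathfrak a\oplus I\mathfrak a$ in $\mathfrak m$, and $\mathfrak k_0\oplus\bigoplus\mathbb RT_j$ in $\mathfrak k$. Their other joint eigenspaces in $\mathfrak m$ are the $V_{jk}$ with $k<j$.*

(b) *$I$ preserves each $V_{jk}$, and $\tau$ is antilinear. With $t_0=0$, we have $\operatorname{ad}(\sum t_lT_l)=\frac12(t_j+t_k)I$ on $V_{jk}$.*

*Proof.* On $\mathfrak m_\lambda\oplus\mathfrak k_\lambda$ we have $s_l=(-1)^{2\lambda(X_l)}$. This gives (a), and shows that $I$ preserves each block.

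Part (b) is clear on $V_{jj}$, so let $k<j$. The Jacobi identity gives $\operatorname{ad}_{[v,Iv]}=N_vI+IN_v$ on $\mathfrak m$. On $V_{jk}$, the operator $N_{X_l}$ is $\frac14$ if $l\in\{j,k\}$ and $0$ otherwise. This proves the formula in (b). Hence $I=\operatorname{Ad}\exp(\pi T_j)$ on $V_{jk}$. That automorphism negates $X_j$ and fixes the other $X_l$, so it exchanges $\mathfrak m_{jk}^+$ and $\mathfrak m_{jk}^-$. $\square$

In particular, for $w\in\mathfrak a$, on $V_{jk}$ we have
$$N_w=\tfrac14(x_j+x_k\tau)^2,\qquad N_{Iw}=\tfrac14(x_j-x_k\tau)^2,\qquad L_w=\tfrac12(x_j^2+x_k^2). \tag{3}$$
So for $w\in W_a$ the spectrum of $L_w$ lies in $(t_a,\infty)$, and $\hat\phi$, $\Upsilon$ and $Q$ are smooth.

Let $\mathfrak a^+=\{0<x_1<\dots<x_r\}$, a Weyl chamber. Since $\operatorname{Ad}(K)\mathfrak a^+$ is dense in $\mathfrak m$, identities between continuous equivariant objects need only be checked on $\mathfrak a^+$.

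**Lemma 2.** *Let $f:W\to\mathfrak m$ be smooth and equivariant. On $W\cap\mathfrak a^+$ we have $f=\sum f_jX_j$, where the $f_j$ take values in $\mathbb R+\mathbb RI$. With $f_0=0$,*
$$df(X_k)=\sum_j(\partial_kf_j)X_j,\qquad df(IX_k)=\frac{f_k}{x_k}IX_k, \tag{4}$$
$$df=\frac{(x_jf_j-x_kf_k)+(x_jf_k-x_kf_j)\tau}{x_j^2-x_k^2}\quad\text{on }V_{jk},\ k<j. \tag{5}$$

*Proof.* The $s_l$ fix $w$, so they fix $f(w)$. Hence $f(w)\in\mathfrak a\oplus I\mathfrak a$.

For $u\in\mathfrak m_\lambda$ put $\zeta=[w,u]$. Then $[\zeta,h]=\lambda(w)\lambda(h)u$ for all $h\in\mathfrak a$. Equivariance gives $df([\zeta,w])=[\zeta,f(w)]$, so
$$df(u)=\lambda(w)^{-1}\sum_l\lambda(X_l)f_l\,u .$$
For $\lambda=x_k$ this is the second formula of (4). On $\mathfrak m_{jk}^\pm$ it says $df=(f_j\pm f_k)/(x_j\pm x_k)$, which is (5). $\square$

For example, in type C we have $\Upsilon=\sum X_j/x_j$, and therefore
$$d\Upsilon=\frac{\tau}{x_jx_k}\quad\text{on every }V_{jk}. \tag{6}$$

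## 3. Integrability as closedness

Given $P=R+iS$, put $A=SR^{-1}$, $H=R^{-1}$ and $B=R+SR^{-1}S$. Then $B$ and $H$ are positive definite, and
$$J(P)=\begin{pmatrix}-A^T&-H\\ B&A\end{pmatrix},\qquad BH=1+A^2,\qquad P=(1+iA)(1+A^2)^{-1}B. \tag{7}$$
So $J=J(P)$ anticommutes with $J^-$ exactly when $B,H$ are linear and $A$ is antilinear, that is, when $IP=\overline PI$. In that case $\omega=\Omega(JJ^-\cdot,\cdot)$ is the 2-form
$$\omega((\xi,u),(\eta,v))=\langle IB\xi,\eta\rangle+\langle IAu,\eta\rangle-\langle IAv,\xi\rangle-\langle IHu,v\rangle. \tag{8}$$

**Lemma 3.** *If $J=J(P)$ anticommutes with $J^-$, then $J$ is integrable if and only if $d\omega=0$.*

*Proof.* The form $\Omega'=\Omega(J^-\cdot,\cdot)$ is symplectic, being the pullback of $\Omega$ under $w\mapsto-Iw$. The 2-form $\psi=\Omega'+i\omega$ satisfies $\psi(E,\cdot)=\Omega'(E-iJE,\cdot)$. So its kernel is exactly $T^{0,1}_J$, and it has type $(2,0)$.

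If $d\omega=0$, then $\psi$ is closed, so its kernel is involutive. Conversely, if $J$ is integrable, then $d\psi=i\,d\omega$ has only components of types $(3,0)$ and $(2,1)$. As $d\omega$ is real, it vanishes. $\square$

The closed forms $\omega,\Omega,\Omega'$ are then, up to sign, the three Kähler forms of a hyperkähler metric.

## 4. Existence: proof of part 1

Let $\omega_M=\langle I\xi,\eta\rangle$ be the pullback of the Kähler form of $M$. On $D_a$ consider the closed form
$$\omega_a=b_0\,\omega_M+d\alpha,\qquad \alpha(\xi,u)=\langle Ic\Upsilon,\xi\rangle-\langle I\hat\phi,u\rangle .$$
Let $\vartheta$ be the left Maurer–Cartan form of $G$. By (1), $\alpha$ pulls back to
$$\big\langle Ic\Upsilon+[I\hat\phi,w],\,\vartheta\big\rangle-\langle I\hat\phi,dw\rangle$$
on $G\times W_a$. Differentiate, using $d\vartheta(Y,Y')=-[Y,Y']$. We find that $\omega_a$ has the shape (8), with
$$A=c\,d\Upsilon,\qquad B=B^a,\qquad H=d\hat\phi-I(d\hat\phi)^TI. \tag{9}$$
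It remains to show that this triple comes from a map $P$ as in (7).

On $W_a\cap\mathfrak a$ put $b_j=b(x_j^2)$ for $j\ge1$. Then $\hat\phi=\sum f_jX_j$ with real $f_j=x_j\phi(x_j^2)$. The relation $x_jf_j=b_j-b_0$ holds for all $j\ge0$, and $[I\hat\phi,w]=-\sum(b_j-b_0)T_j$. By Lemma 2, $d\hat\phi$ is symmetric, so $H$ is twice its linear part. Lemmas 1 and 2 therefore give, at points of $W_a\cap\mathfrak a^+$,
$$A=\frac{c\,\tau}{x_jx_k},\qquad B=\frac{b_j+b_k}{2},\qquad H=\frac{2(b_j-b_k)}{x_j^2-x_k^2}\qquad\text{on }V_{jk}. \tag{10}$$
For $k=j$ the last entry is to be read as
$$H=\partial_jf_j+\frac{f_j}{x_j}=\frac{\partial_jb_j}{x_j}=\frac{1+|c|^2x_j^{-4}}{b_j}.$$
Now $b_j^2=a_0+x_j^2-|c|^2x_j^{-2}$, and in type BC we have $c=0$ and $b_0^2=a_0$. Hence on every block
$$BH=1+\frac{|c|^2}{x_j^2x_k^2}=1+A^2 .$$

So, throughout $W_a$, the operators $A,B,H$ are symmetric and commute, $A$ is antilinear, $B$ and $H$ are linear, and $BH=1+A^2=1+|c|^2(d\Upsilon)^2$.

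The formula for $B$ in (10) holds on all of $W_a\cap\mathfrak a$. There $b_j>0$ for $j\geq1$, and in type BC also $b_j+b_0>0$, by the choice of $t_a$. Thus $B>0$, and so $H>0$.

Therefore $R=H^{-1}$ is positive definite and $S=AR$ is symmetric. The triple attached to $R+iS$ is (9), and $R+iS=P^a$ by (7). So $J(P^a)$ anticommutes with $J^-$, and its form (8) is the closed form $\omega_a$. Lemma 3 completes the proof. $\square$

## 5. Classification: proof of part 2

Let $J(P)$ be as in part 2, with $A,B,H,\omega$ as in §3. By Lemma 3, $\omega$ is closed. We shall recover (10).

### The moment map

Let $\tilde\omega$ be the pullback of $\omega$ to $G\times W$. For each $w$, its restriction to $\mathfrak g$ is a 2-cocycle. Since $\mathfrak g$ is semisimple, Whitehead's lemmas give a unique $\mu(w)\in\mathfrak g$ with
$$\tilde\omega(Y,Y')=-\langle\mu(w),[Y,Y']\rangle\qquad(Y,Y'\in\mathfrak g).$$
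The vector $\mu(w)$ depends linearly on the cocycle, so $\mu$ is smooth. By uniqueness it is $K$-equivariant.

For $u\in T_wW$, the equation $d\tilde\omega(u,Y,Y')=0$ reads $\tilde\omega(u,[Y,Y'])=\langle d\mu(u),[Y,Y']\rangle$. Hence $\tilde\omega(u,Y)=\langle d\mu(u),Y\rangle$ for all $Y\in\mathfrak g$.

Write $\mu=\kappa+I\nu$ with $\kappa\in\mathfrak k$ and $\nu\in\mathfrak m$. By (1) and (8), for $\xi,\eta\in\mathfrak m\subset\mathfrak g$ and $\zeta\in\mathfrak k$,
$$\tilde\omega(\xi,\eta)=\langle IB\xi,\eta\rangle,\quad \tilde\omega(u,\eta)=\langle IAu,\eta\rangle,\quad\tilde\omega(u,\zeta)=-\langle IHu,[\zeta,w]\rangle.$$
Comparing the two descriptions gives
$$B=I\operatorname{ad}_\kappa,\qquad A=d\nu,\qquad d\kappa(u)=[IHu,w]. \tag{11}$$

We solve (11) on $U=W\cap\mathfrak a^+$. This set is connected. Indeed, $W\cap\overline{\mathfrak a^+}\cong W/K$ is path connected, and a small translation by a vector of $\mathfrak a^+$ pushes any path in it into $U$.

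### Step 1: the operator $A$

By Lemma 2, $\nu=\sum\nu_jX_j$. Since $d\nu$ is antilinear, (4) gives $d\nu(X_k)=-(\nu_k/x_k)X_k$. So each $x_j\nu_j$ is constant on $U$.

The linear part of (5) must also vanish, so $x_j\nu_j=x_k\nu_k$ for every block $V_{jk}$. The constants therefore have a common value $c=a_1+a_2I$. In type BC, taking $k=0$ gives $c=0$. Thus $\nu=c\Upsilon$, and $A$ is as in (10).

### Step 2: the diagonal blocks

The $s_l$ fix $\kappa(w)$ and commute with $B_w$ and $H_w$. By Lemma 1(a), $B$ and $H$ preserve each $V_{jk}$ with $k<j$, and
$$\kappa=\kappa_0-\sum_{j\ge1}b_jT_j$$
for some functions $\kappa_0:U\to\mathfrak k_0$ and $b_j:U\to\mathbb R$. By (11) and Lemma 1(b),
$$B=\tfrac12(b_j+b_k)+I\operatorname{ad}_{\kappa_0}\ \text{ on }V_{jk}\ (k\ge1),\qquad B=\tfrac12b_j+I\operatorname{ad}_{\kappa_0}\ \text{ on }V_{j0}. \tag{12}$$
On $V_{jj}$ this gives $B=b_j>0$, and then $H=(1+|c|^2x_j^{-4})/b_j$ by (7). The last equation of (11), with $u=X_j$, becomes
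$$\partial_j\kappa=-\frac{x_j+|c|^2x_j^{-3}}{b_j}\,T_j .$$
Consequently
$$\kappa_0\quad\text{and}\quad\gamma_j:=b_j^2-x_j^2+|c|^2x_j^{-2}\quad\text{are constant on }U. \tag{13}$$

### Step 3: the blocks with $1\le k<j$

The equivariant map $\beta(w)=B_ww=I[\kappa,w]$ equals $\sum b_jx_jX_j$ on $U$. By (11), $d\beta(u)=Bu+I[[IHu,w],w]$. That is,
$$d\beta=B+N_{Iw}H. \tag{14}$$
By (3) and (5), on $V_{jk}$ this reads
$$\frac{b_jx_j^2-b_kx_k^2-x_jx_k(b_j-b_k)\tau}{x_j^2-x_k^2}=B+\frac{x_j^2+x_k^2}{4}H-\frac{x_jx_k}{2}\tau H .$$
The antilinear parts give $H=2(b_j-b_k)/(x_j^2-x_k^2)$. The linear parts then give $B=\frac12(b_j+b_k)$.

The relation $BH=1+A^2$ now says $\gamma_j=\gamma_k$. Call the common value of the $\gamma_j$ $a_0$. Then $b_j=b(x_j^2)$. In type C we set $\varepsilon=1$, and (10) is established.

### Step 4: the blocks $V_{j0}$ in type BC

The involution $s_1\cdots s_r$ is $-1$ on the root spaces of the $\frac12x_j$, and $+1$ on the other summands of $\mathfrak g$. Its fixed algebra $\mathfrak l$ is therefore generated by $\mathfrak k_0$ and the $V_{jk}$ with $k\ge1$. As $\mathfrak g$ is compact and simple, the isotropy representation of the symmetric pair $(\mathfrak g,\mathfrak l)$ is faithful and irreducible [He, Ch. VIII, §5]. By Schur's lemma, the centre of $\mathfrak l$ has dimension at most one.

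By Lemma 1(b), the element $Z'=Z-\sum T_j\in\mathfrak k_0$ kills the $V_{jk}$ with $k\ge1$ and acts as $\frac12I$ on $V_{j0}$. It also commutes with $\mathfrak k_0$. So it spans the centre of $\mathfrak l$.

The element $\kappa_0$ kills the $V_{jk}$ with $k\ge1$, by (12) and Step 3. It commutes with $\mathfrak k_0$, because the $T_j$ do and, by equivariance, so does $\kappa(w)$. Hence $\kappa_0=-b_0Z'$ for a real constant $b_0$.

On $V_{j0}$, (12) now gives $B=\frac12(b_j+b_0)$. Equation (14) reads $b_j=B+\frac14x_j^2H$, so $H=2(b_j-b_0)/x_j^2$. Finally $BH=1$ gives $a_0=b_0^2$. Thus $b_0$ determines an admissible $a$, and (10) holds in type BC as well.

### Step 5: the domain

Any $w\in W\cap\overline{\mathfrak a^+}$ is a limit of points of $U$, and $B_w>0$. So at points of $U$ near $w$, the eigenvalues $b(x_j^2)$ of $B$ are bounded below by a positive constant. In type BC the same holds for $\frac12(b(x_j^2)+b_0)$.

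If $\varepsilon=1$, the increasing function $b(t)^2$ vanishes at $t_a$. If $\varepsilon=-1$, the increasing function $b(t)+b_0$ vanishes at $t_a$. In both cases $x_j(w)^2>t_a$ for all $j$. Hence $W\subset W_a$.

By (7) and (10), $P=P^a$ on $U$, and hence on $W$. The parameters are unique: $A$ determines $c$, then $B|_{V_{11}}$ determines $a_0$, and in type BC, $B|_{V_{10}}$ determines $b_0$. $\square$

## 6. Potentials: proof of part 3

For a real function $F$ we have $2\operatorname{Im}\bar\partial F=dF\circ J$ and $2i\bar\partial\partial F=d(dF\circ J)$. Suppose $F$ is invariant, and let $\nabla F$ be its gradient as a function on $W$. By (7) and the symmetry of $A$ and $B$,
$$(dF\circ J-\theta)(\xi,u)=\langle B\nabla F-w,\xi\rangle+\langle A\nabla F,u\rangle. \tag{15}$$

At $w\in\mathfrak a^+$, the gradient $\nabla F$ is orthogonal to $[\mathfrak k,w]$, so it lies in $\mathfrak a$. On $\mathfrak a$ we have $Q=\sum|X_j|^2x_j^2q(x_j^2)$, and $(tq)'=1/(2b)$. Using (10), we get
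$$\nabla Q=\sum\frac{x_j}{b_j}X_j,\qquad B\nabla Q=w,\qquad A\nabla Q=-c\sum\frac{X_j}{x_jb_j}. \tag{16}$$

If $c=0$, then (15) gives $dQ\circ J=\theta$, which proves both formulas in this case.

If $c=a_1\ne0$, choose $q_1$ on $(t_a,\infty)$ with $(tq_1)'=-a_1/(2tb)$, and put $Q_1=\langle q_1(L_w)w,w\rangle$. The same computation gives $\nabla Q_1=A\nabla Q$. So $dQ\circ J=\theta+dQ_1$, and $2i\bar\partial\partial Q=\Omega$.

Finally, suppose that $\Omega$ has a potential $F$ on an invariant domain. Averaging over $G$, we may assume that $F$ is invariant. Then (15) is a closed invariant 1-form. Since $\mathfrak g=[\mathfrak g,\mathfrak g]$, it vanishes on vectors tangent to $G$-orbits. By (1), these include all $(\xi,0)$ and $(0,Iw)$. The vectors $(\xi,0)$ give $\nabla F=B^{-1}w=\nabla Q$. The vector $(0,Iw)$ then gives, by (16),
$$0=\langle A\nabla Q,Iw\rangle=-a_2\sum_j\frac{|X_j|^2}{b_j}.$$
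Hence $a_2=0$. $\square$
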